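\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Dgn}[1]{\mathsf{D}_{#1}(\sigma)}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\codim}{codim}
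\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Bondal's conjecture in odd dimensions, for Poisson structures without divisorial degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondal's conjecture predicts that the locus where a Poisson structure on a Fano manifold has rank at most $2k$ has dimension at least $2k+1$. It was recently established in dimension five. We prove it in every odd dimension, and for every $k$, when the Poisson structure has maximal rank outside a subset of codimension two. Nothing is assumed about the singularities along that subset. We also prove the conjecture, and Beauville's extension of it to projective manifolds, in arbitrary dimension and rank when the symplectic foliation is defined by closed rational one-forms and the degeneracy along divisors is logarithmic. The proof uses: (i) the formal homogeneity of minimal Poisson subvarieties; (ii) a computation of the commutators of formal Poisson vector fields; and (iii) a criterion for a codimension-one foliation with ample normal bundle to have a rational first integral.
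\end{abstract}

\tableofcontents

\section{Introduction}

A holomorphic Poisson structure $\sigma$ on a complex manifold $X$ partitions $X$ into symplectic leaves. The leaves of dimension at most $2k$ sweep out the \defn{degeneracy locus} $\Dgn{2k}$, which is the zero set of the multivector $\sigma^{k+1}$. Linear algebra alone would suggest that most of these loci are empty. Bondal proposed that on a Fano manifold the Jacobi identity makes all of them large.

\begin{conjecture}[Bondal \cite{Bondal}]
If $\sigma$ is a Poisson structure on a Fano manifold $X$, then $\dim\Dgn{2k}\ge 2k+1$ whenever $0\le 2k<\dim X$.
\end{conjecture}

Beauville \cite[Conjecture 5]{Beauville} conjectured the same bound on any projective manifold, provided that $\Dgn{2k}$ is neither empty nor all of $X$. The main earlier results are as follows.
\begin{enumerate}
\item If $\sigma$ has generic rank $2n$, Bondal's bound holds for $\Dgn{2n-2}$, by Polishchuk \cite{Polishchuk} and Beauville \cite{Beauville}. Druel \cite{Druel} proved Beauville's conjecture for this locus when $\dim X\le 2n+2$.
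\item Bondal's bound holds for $\Dgn{2n-4}$ when $\dim X=2n$, by Gualtieri and Pym \cite{GP}, and when $\dim X=2n+1$, by Druel, Pereira, Pym and Touzet \cite{DPPT}. This settles the conjecture up to dimension five.
\item Aza \cite{Aza} showed that at least one of two distinct consecutive degeneracy loci of a Poisson Fano manifold satisfies Bondal's bound. The existence of zeros in low dimensions is treated in \cite{DPPTflat}.
\end{enumerate}

Our main result concerns the odd-dimensional setting of \cite{DPPT}, and treats all the degeneracy loci at once.

\begin{theorem}[see Theorem \ref{thm:odd}]\label{thm:main}
Let $X$ be a Fano manifold of dimension $2n+1$, and let $\sigma$ be a Poisson structure that has rank $2n$ outside a subset of codimension at least two. Then $\dim\Dgn{2k}\ge 2k+1$ for $0\le k\le n$. That is, Bondal's conjecture holds for $(X,\sigma)$.
\end{theorem}

The hypothesis says only that $\sigma^n$, a section of a vector bundle of rank $2n+1$, does not vanish on a hypersurface. The degeneracy loci may be non-reduced or arbitrarily singular, and the leaves need not be algebraic.

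Some degeneracy along hypersurfaces can be allowed. Suppose that $\sigma$ has generic rank $2n>0$, with $\dim X$ now arbitrary, and let $\cF$ be the saturated foliation that it defines. We call $\sigma$ \defn{logarithmic} if the divisorial part of the zero scheme of $\sigma^n$ is reduced and has no $\cF$-invariant component. This includes the case in which that divisor is empty. We call $\sigma$ \defn{Darboux integrable} if $\cF$ is generically the common kernel of a set of closed rational one-forms. This holds, for instance, when the general leaf is algebraic.

\begin{theorem}[see Theorem \ref{thm:darboux}]\label{thm:darboux-intro}
Let $\sigma$ be a logarithmic, Darboux integrable Poisson structure on a projective manifold $X$. Suppose that $X$ is Fano, or that $\Dgn{2k}\ne\emptyset$. Then every Poisson subvariety $Z\not\subset\Dgn{2k}$ satisfies
\[
\dim\bigl(Z\cap\Dgn{2k}\bigr)\ge 2k+1 .
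\]
In particular, the conjectures of Bondal and Beauville hold for $\sigma$.
\end{theorem}

There is no restriction here on the rank. When $\sigma$ is generically symplectic, the hypotheses say exactly that it is log symplectic.

We now outline the proofs. Suppose that $\dim\Dgn{2k}\le 2k$. Choose a Poisson subvariety $Y$ that is minimal among those not contained in $\Dgn{2k}$, and put $Y^\circ=Y\setminus\Dgn{2k}$. A closed positive current strongly directed by the symplectic foliation of $Y^\circ$ would produce a holomorphic form on $X$, by \cite[Proposition 4.1]{DPPT}. The difficulty is to find such a current when the leaves have large codimension in $Y$. We show that one exists as soon as $c_1(Y^\circ)=0$.

By minimality, the formal germ of $(X,\sigma)$ is the same at every point of $Y^\circ$. This reduces the vanishing of $c_1(Y^\circ)$ to a question about the Lie algebra of formal Poisson vector fields at one point. If $\sigma$ is logarithmic, the fields tangent to $\cF$ commute modulo Hamiltonian fields. This can be checked in codimension one, which is why deeper singularities play no role, and it leads to Theorem \ref{thm:darboux-intro}.

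For Theorem \ref{thm:main} we must also control the symmetries transverse to $\cF$. We find that $c_1(Y^\circ)=0$ unless $\cF$ is formally a pencil of hypersurfaces at the points of $Y^\circ$. Since $Y$ can be chosen inside any codimension-two component of $\sing(\cF)$, the following criterion then reduces the problem to Theorem \ref{thm:darboux-intro}.

\begin{theorem}[see Theorem \ref{thm:pencil}]\label{thm:pencil-intro}
Let $\cF$ be a codimension-one foliation with ample normal bundle on a simply connected projective manifold of dimension at least three. Suppose that each codimension-two component of $\sing(\cF)$ contains a point at which $\cF$ is defined by $Q\,dP-P\,dQ$, for some formal power series $P,Q$. Then $\cF$ has a rational first integral.
\end{theorem}

This should be compared with \cite[Theorem 1.4]{DPPT}, where there are no components of codimension two. It is also related to results on foliations of projective space with a Kupka component \cite{Brunella,CalvoAndrade,LinsNeto}, which impose a condition at every point of one component.

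We do not prove Bondal's conjecture in full. The method does not cover multiple or invariant degeneracy divisors (see Remark \ref{rem:wild}), nor symplectic foliations of codimension at least two that are not Darboux integrable.

\section{Foliations that are formally pencils}\label{sec:pencils}

In this section we prove Theorem \ref{thm:pencil-intro} by constructing a transverse projective structure. Throughout the paper, varieties are irreducible and defined over $\CC$.

\subsection{Formal pencils}

Let $\cF$ be a codimension-one foliation on a smooth variety $X$, with normal line bundle $\cN$. Locally $\cN^\vee\subset\Omega^1_X$ is generated by an integrable one-form $\omega$, whose zero set $\sing(\cF)$ has codimension at least two. We put $U=X\setminus\sing(\cF)$.

\begin{definition}
The foliation $\cF$ is a \defn{formal pencil} at $y\in X$ if
\[
\omega=u\,(Q\,dP-P\,dQ)
\]
for some $u,P,Q\in\widehat\cO_{X,y}$ with $u$ a unit.
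\end{definition}

\subsection{The obstruction to a projective structure}

We use the classical description of transverse projective structures by triples of one-forms; see \cite{Scardua}. Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$, and let $B\subset\PGL_2$ be the Borel subgroup with Lie algebra $\langle e,h\rangle$. The curvature of an $\mathfrak{sl}_2$-valued one-form $A=\omega f+\alpha h+\beta e$ is
\begin{equation}\label{eq:curvature}
(d\omega-2\alpha\wedge\omega)f+(d\alpha+\beta\wedge\omega)h+(d\beta+2\alpha\wedge\beta)e .
\end{equation}
Call a regular form $A$ on a Zariski open subset of $U$ \defn{admissible} if $\omega$ generates $\cN^\vee$ and the first two terms of \eqref{eq:curvature} vanish. Gauge transformations with values in $B$ preserve admissibility. Let $\mathcal A$ be the sheaf of admissible forms modulo these transformations.

\begin{lemma}\label{lem:torsor}
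The sheaf $\mathcal A$ is a torsor under $\cN^{-2}|_U$. The curvature of a section of $\mathcal A$ is a well-defined section of $\Omega^2_X\otimes\cN^{-1}$.
\end{lemma}

\begin{proof}
Let $\omega$ be a local generator of $\cN^\vee|_U$. It is integrable and nowhere zero, so locally $d\omega=2\alpha\wedge\omega$, where $\alpha$ is unique up to a multiple of $\omega$. Differentiating gives $d\alpha\wedge\omega=0$. Hence $d\alpha=-\beta\wedge\omega$, where $\beta$ is unique up to a multiple $\varphi\omega$.

Diagonal gauge transformations multiply $\omega$ by an arbitrary unit. Unipotent ones fix $\omega$ and add to $\alpha$ an arbitrary multiple of $\omega$. Thus the gauge group acts simply transitively on the pairs $(\omega,\alpha)$. A transformation that multiplies $\omega$ by $u$ acts on the line spanned by $e$ by $u^{-1}$. Therefore $\varphi\,\omega^{\otimes2}$ and $(d\beta+2\alpha\wedge\beta)\otimes\omega$ are gauge invariant, which gives both statements.
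\end{proof}

Let $\kappa\in H^1(U,\cN^{-2})$ be the class of $\mathcal A$, and let $j\colon U\to X$ be the inclusion.

\begin{lemma}\label{lem:local-class}
If $\cF$ is a formal pencil at $y$, then $\kappa$ maps to zero in the stalk $(R^1j_*\cN^{-2})_y$.
\end{lemma}

\begin{proof}
Put $U_y=U\times_X\Spec\cO_{X,y}$ and $\widehat U=U\times_X\Spec\widehat\cO_{X,y}$. The stalk is $H^1(U_y,\cN^{-2})$. By flat base change and faithful flatness, it injects into
\[
H^1(U_y,\cN^{-2})\otimes_{\cO_{X,y}}\widehat\cO_{X,y}=H^1(\widehat U,\cN^{-2}).
\]
The exterior derivative extends to the pullback of $\Omega^\bullet_X$ to $\widehat U$, and the proof of Lemma \ref{lem:torsor} applies there. So the image of $\kappa$ is the class of the torsor of admissible forms on $\widehat U$, modulo gauge.

Since $Q\,dP-P\,dQ$ has no zeros on $\widehat U$, we have a morphism
\[
[P:Q]\colon\widehat U\to\PP^1=\PGL_2/B
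\]
whose differential generates $\cN^\vee$. For any local lift $g$ of this morphism to $\PGL_2$, the flat form $g^{-1}dg$ is admissible. Different lifts give gauge equivalent forms. Hence the torsor has a section over $\widehat U$.
\end{proof}

\subsection{Existence of a rational first integral}

\begin{theorem}\label{thm:pencil}
Let $X$ be a simply connected projective manifold with $\dim X\ge3$, and let $\cF$ be a codimension-one foliation whose normal bundle $\cN$ is ample. Suppose that every codimension-two component of $\sing(\cF)$ contains a point at which $\cF$ is a formal pencil. Then $\cF$ has a nonconstant rational first integral.
\end{theorem}

\begin{proof}
The class $\kappa$ defines a section of $R^1j_*\cN^{-2}$. Its support is a Zariski closed subset of $\sing(\cF)$, and it has codimension at least three in $X$ by Lemma \ref{lem:local-class}. Let $X'$ be the complement of this support. By the Leray spectral sequence for $U\subset X'$, the class $\kappa$ comes from
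\[
H^1(X',\cN^{-2})=H^1(X,\cN^{-2}),
\]
which vanishes by Kodaira's theorem. So $\mathcal A$ has a section over $U$. Its curvature lies in
\[
H^0(U,\Omega^2_X\otimes\cN^{-1})=H^0(X,\Omega^2_X\otimes\cN^{-1}),
\]
which vanishes by the Akizuki--Nakano theorem, because $\dim X>2$.

Locally in the analytic topology, our section is therefore represented by $g^{-1}dg$ for a holomorphic map $g$ to $\PGL_2$. The map $gB$ to $\PP^1$ is a submersion defining $\cF$, and it is well defined up to a constant M\"obius transformation. Since $X\setminus U$ has codimension at least two, $U$ is simply connected. Analytic continuation thus gives a holomorphic first integral $U\to\PP^1$. It is rational by Levi's extension theorem.
\end{proof}

\section{Minimal Poisson subvarieties}\label{sec:minimal}

In this section we show that a Poisson variety with small boundary and vanishing first Chern class produces holomorphic forms. We then give a local criterion for the first Chern class of a minimal Poisson subvariety to vanish.

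\subsection{A cohomological constraint}

The last step of the following proof, which passes from a closed current to a holomorphic form, is the argument of \cite[\S3 and Proposition 4.1]{DPPT}. We repeat it because we need a more precise conclusion.

\begin{proposition}\label{prop:hodge}
Let $(X,\sigma)$ be a projective Poisson manifold, let $\phi\colon Y\to X$ be a finite Poisson morphism from a Poisson variety, and let $m\ge1$. Let $S\subset X$ be a Zariski closed subset of dimension at most $2m-2$. Suppose that $Y^\circ=Y\setminus\phi^{-1}(S)$ is nonempty and that
\begin{enumerate}
\item $Y^\circ$ is smooth, and its Poisson structure $\sigma_Y$ has constant rank $2m$;
\item $c_1(Y^\circ)=0$ in $H^2(Y^\circ,\RR)$.
\end{enumerate}
Then there is a form $\eta\in H^0(X,\Omega^{2m}_X)$ with $\langle\sigma^m,\eta\rangle=1$. In particular, $X$ is not Fano and $\Dgn{2m-2}=\emptyset$.
\end{proposition}

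\begin{proof}
Put $d=\dim X$ and $q=\dim Y-2m$. Choose a smooth projective compactification $\overline Y$ of $Y^\circ$ whose boundary is a divisor with components $E_i$. Their classes span the kernel of $H^2(\overline Y,\RR)\to H^2(Y^\circ,\RR)$, so $c_1(K_{\overline Y})=\sum a_i[E_i]$ with $a_i\in\RR$. By the $\partial\bar\partial$-lemma, $K_{Y^\circ}$ then carries a flat Hermitian metric. Let $\mu$ be a local holomorphic section of norm one, and put
\[
\nu=\iota_{\sigma_Y^m}\,\mu .
\]
This holomorphic $q$-form defines the symplectic foliation of $Y^\circ$. It is well defined up to a constant of modulus one.

We claim that $d\nu=0$. Let $V$ be the intersection of $Y$ with $2m-1$ general hyperplanes in a projective embedding. It misses $\phi^{-1}(S)$, so it is a compact submanifold of $Y^\circ$ of dimension $q+1$. The form $\nu\wedge d\bar\nu$ is globally defined, so Stokes' theorem gives $\int_Vd\nu\wedge d\bar\nu=0$. Hence $d\nu|_V=0$. As $V$ varies, its tangent spaces form a dense subset of the bundle of $(q+1)$-planes tangent to $Y^\circ$. The claim follows.

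Consequently $\mu\wedge\bar\nu$ is a globally defined $\bar\partial$-closed form on $Y^\circ$. Its pushforward is a $\bar\partial$-closed current of bidegree $(d,d-2m)$ on $X\setminus S$. Since $\codim S\ge d-2m+2$, the restriction map
\[
H^{d-2m}(X,K_X)\to H^{d-2m}(X\setminus S,K_X)
\]
in analytic cohomology is bijective \cite[Chapter II]{BS}. Embed $X$ in a projective space, and let $\gamma$ be the Fubini--Study form. By the hard Lefschetz theorem, our current is $\bar\partial$-cohomologous on $X\setminus S$ to $\eta\wedge\gamma^{d-2m}$ for some $\eta\in H^0(X,\Omega^{2m}_X)$. Contracting with $\sigma^m$, and using that $\phi$ is Poisson, we obtain
\begin{equation}\label{eq:classes}
\bigl[\iota_{\sigma^m}(\eta\wedge\gamma^{d-2m})\bigr]=\pm\bigl[\phi_*(\nu\wedge\bar\nu)\bigr]
\quad\text{in } H^{d-2m}(X\setminus S,\Omega_X^{d-2m}).
\end{equation}

Choose a linear subspace of codimension $2m$ that misses $S$. Average its current of integration against a smooth probability density supported near the identity of the projective linear group. This gives a smooth closed form $\Theta$, cohomologous to $\gamma^{2m}$, whose support misses $S$. A general linear section of $Y^\circ$ of dimension $q$ is generically transverse to the symplectic foliation, so
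\[
\int_{Y^\circ}(\sqrt{-1})^{q^2}\,\nu\wedge\bar\nu\wedge\phi^*\Theta>0 .
\]
Pairing \eqref{eq:classes} with $\Theta$ therefore gives
\[
\int_X\iota_{\sigma^m}(\eta\wedge\gamma^{d-2m})\wedge\gamma^{2m}\ne0 .
\]
By unitary invariance and Schur's lemma, the integrand is a universal constant times $\langle\sigma^m,\eta\rangle\gamma^d$. So the holomorphic function $\langle\sigma^m,\eta\rangle$ is a nonzero constant, and we may rescale $\eta$. Finally, a Fano manifold has no nonzero holomorphic forms of positive degree.
\end{proof}

\subsection{Formal homogeneity}\label{sec:homogeneity}

Let $(W,\sigma)$ be a normal Poisson variety. A \defn{minimal pair} $(Y,Y^\circ)$ consists of a closed Poisson subvariety $Y\subset W$ and a nonempty Zariski open subset $Y^\circ\subset Y$ that meets no smaller closed Poisson subvariety of $Y$.

The Zariski closure of a set that is stable under local Hamiltonian flows is Poisson, and so are its irreducible components. A minimal pair therefore has the following property.
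\begin{itemize}
\item[$(*)$] Every nonempty subset of $Y^\circ$ that is stable under local Hamiltonian flows is Zariski dense. If it is also constructible, it is all of $Y^\circ$.
\end{itemize}
The second assertion follows by applying the first to the complement. In particular, $Y^\circ$ is smooth and $\sigma$ has constant rank along it.

Fix a minimal pair and a point $y\in Y^\circ$. Fix also a possibly empty list $\varpi_1,\dots,\varpi_l$ of closed rational one-forms on $W$ that annihilate all Hamiltonian vector fields. By the \defn{structure} we mean the Poisson bracket, the ideal of $Y$ and the forms $\varpi_i$. It is preserved by Hamiltonian flows.

Write $R_x=\widehat\cO_{W,x}$ and $R=R_y$, with maximal ideals $\fm_x$ and $\fm$. These rings are normal domains. Let $G$ be the group of automorphisms of $R$ preserving the structure, and let $\fg$ be the Lie algebra of derivations of $R$ preserving it. An element $\xi\in\fg$ need not preserve $\fm$: it has a value $\xi(y)\in T_yY$. We put
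\[
\fg_y=\{\xi\in\fg\mid\xi(y)=0\}.
\]
We give $\fg$ the $\fm$-adic topology. It contains the Hamiltonian derivations $\{r,-\}$ for $r\in R$, whose values span the tangent space $\im\sigma_y$ of the leaf through $y$.

The next lemma combines the idea of Gromov's open-dense orbit theorem \cite{Gromov} with the formal geometry of Gelfand and Kazhdan \cite{GK}. A family of isomorphisms or derivations is called holomorphic if all its finite jets are.

\begin{lemma}\label{lem:homogeneous}
There are a cover of $Y^\circ$ by polydiscs $U_a$ and holomorphic families of structure-preserving isomorphisms $p_a(x)\colon R\to R_x$, for $x\in U_a$. If $g_{ab}=p_a^{-1}p_b$, there are holomorphic $\fg$-valued one-forms $\theta_a$ on $U_a$ such that
\begin{equation}\label{eq:MC}
d\theta_a+\tfrac12[\theta_a,\theta_a]=0,\qquad
\theta_b=g_{ab}^{-1}\theta_a\,g_{ab}+g_{ab}^{-1}dg_{ab}.
\end{equation}
Moreover, the evaluation map $\fg\to T_yY$ is surjective.
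\end{lemma}

\begin{proof}
Each piece of the structure is encoded by a coherent subsheaf of a direct sum of tensor powers of $\Omega^1_W$. Namely, we use the graph of $\sigma\colon\Omega^1_W\otimes\Omega^1_W\to\cO_W$, the ideal of $Y$, and the sheaves
\[
\{(\alpha,r)\in\Omega^1_W\oplus\cO_W\mid\alpha=r\varpi_i\text{ generically}\}.
\]
For $k\ge1$ and $x\in Y^\circ$, consider the isomorphisms $R/\fm^{k+1}\to R_x/\fm_x^{k+1}$ that match the images of these subsheaves modulo the $k$th powers of the maximal ideals. By $(*)$, all the vector spaces involved have constant dimension along $Y^\circ$, so they form vector bundles and subbundles. The isomorphisms in question thus form an algebraic set $Q_k$ over $Y^\circ$. Its fibre over $y$ is an algebraic group. By $(*)$ the other fibres are nonempty, so they are torsors under this group.

A descending chain of algebraic groups stabilizes. Hence the images of $Q_{k'}\to Q_k$ stabilize, as $k'\to\infty$, to a constructible set $P_k$ whose fibres are torsors under an algebraic group $G_k$. The maps $P_{k+1}\to P_k$ are surjective, and $G=\varprojlim G_k$. By generic smoothness, $P_k\to Y^\circ$ has local holomorphic sections near all points of a dense Zariski open set. By $(*)$ it has them near every point, so it is a holomorphic principal $G_k$-bundle.

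The kernel of $G_{k+1}\to G_k$ is a vector group. Over a polydisc, every section of $P_k$ therefore lifts to $P_{k+1}$. Starting from local sections of $P_1$ and passing to the limit, we obtain the families $p_a$. They preserve the structure by Krull's intersection theorem.

The rings $R_x$ are the fibres of the sheaf $\cP$ of functions on the formal completion of $Y^\circ\times W$ along the diagonal copy of $Y^\circ$. Differentiation in the first factor defines a flat connection $\nabla$ on $\cP$. It acts by derivations and preserves the structure, which is pulled back from the second factor. So $\theta_a=p_a^{-1}\nabla p_a-d$ takes values in $\fg$ and satisfies \eqref{eq:MC}.

Finally, suppose that $y\in U_a$, and normalize $p_a(y)$ to be the identity. For $r\in\fm$, the function $p_a(r)$ vanishes on the diagonal, so its derivatives in the two factors along any $v\in T_yY$ sum to zero. Thus the value of $\theta_a(v)\in\fg$ at $y$ is $-v$.
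\end{proof}

\subsection{The first Chern class}

An element $\xi\in\fg_y$ acts linearly on $T^*_yY$; let $\tau(\xi)$ be the trace of this action. By a \defn{character} of $\fg$ or $\fg_y$ we mean a continuous linear functional that vanishes on brackets. Thus $\tau$ is a character of $\fg_y$.

\begin{proposition}\label{prop:character}
If $\tau$ extends to a character of $\fg$, then $c_1(Y^\circ)=0$ in $H^2(Y^\circ,\RR)$.
\end{proposition}

\begin{proof}
Let $\lambda$ be such an extension, and let $G^0\subset G$ be the preimage of the identity component of $G_1$. Lifting successively through the groups $G_k$, we can join any element of $G^0$ to the identity by a path $g_t$ with smooth jets. The derivative of $\lambda(g_t^{-1}\xi g_t)$ is the value of $\lambda$ on a bracket, so $\lambda$ is $G^0$-invariant. Since $\tau$ is $G$-invariant, we may average over the finite group $G/G^0$ and assume that $\lambda$ is $G$-invariant.

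Let $\chi\colon G\to\CC^*$ be the determinant of the action on $T_y^*Y$. The isomorphisms $p_a$ trivialize $K_{Y^\circ}$, with transition functions $\chi(g_{ab})$. Applying $\lambda$ to \eqref{eq:MC} gives
\[
d\lambda(\theta_a)=0,\qquad\lambda(\theta_b)=\lambda(\theta_a)+d\log\chi(g_{ab}).
\]
So $K_{Y^\circ}$ has a flat connection.
\end{proof}

\section{Degeneracy loci of logarithmic Poisson structures}\label{sec:degeneracy}

\subsection{Logarithmic Poisson structures}

Let $(W,\sigma)$ be a normal Poisson variety of generic rank $2n>0$. Let $\cF\subset T_W$ be the saturation of the subsheaf spanned by Hamiltonian vector fields, and let $D$ be the divisor of zeros of $\sigma^n$, viewed as a section of $\det\cF$. As in the introduction, $\sigma$ is \defn{logarithmic} if $D$ is reduced and has no $\cF$-invariant component. It is \defn{Darboux integrable} if $\cF$ is generically the common kernel of closed rational one-forms.

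We keep the notation of Section \ref{sec:homogeneity}, and let $K$ be the fraction field of $R$. Let $\fa\subset\fg$ consist of the elements tangent to $\cF$, that is, those lying in $\cF_K:=\cF_y\otimes K$. Poisson derivations normalize $\cF_K$, so $\fa$ is an ideal.

On a symplectic manifold, the bracket of two symplectic vector fields is Hamiltonian. The logarithmic hypothesis is used only to extend this classical fact across the degeneracy locus.

\begin{lemma}\label{lem:commutator}
If $\sigma$ is logarithmic and $\xi,\eta\in\fa$, then $[\xi,\eta]=\{r,-\}$ for some $r\in R$.
\end{lemma}

\begin{proof}
The inverse of $\sigma$ is a nondegenerate two-form $\Omega$ on $\cF_K$. It is closed by the Jacobi identity, and it is preserved by $\xi$ and $\eta$. Cartan's formulae give
\[
\iota_{[\xi,\eta]}\Omega=d\,\iota_\xi\iota_\eta\Omega .
\]
So $[\xi,\eta]=\{r,-\}$ with $r=\pm\Omega(\xi,\eta)\in K$. By linear algebra,
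\begin{equation}\label{eq:pfaffian}
r\,\sigma^n=\pm\, n\;\xi\wedge\eta\wedge\sigma^{n-1}.
\end{equation}

Since $R$ is normal, it suffices to show that $r\in R_\fp$ for each prime $\fp$ of height one. Such a prime lies over a point of $W$ of codimension at most one, where $W$ is smooth and $\cF$ is a subbundle of $T_W$. If this point is not in $D$, then $\sigma^n$ generates $\det\cF$ there, and \eqref{eq:pfaffian} gives $r\in R_\fp$.

Otherwise, let $t$ be a local equation of $D$. Since $D$ is reduced, and remains so after completion, $t$ is a uniformizer of $R_\fp$. Since no component of $D$ is invariant, the kernel $H$ of $dt$ on the fibre of $\cF$ at $\fp$ has dimension $2n-1$. Every Poisson derivation preserves $\sigma^n$, hence the ideal $tR_\fp$. This applies to $\xi$, to $\eta$ and to all Hamiltonian derivations. Modulo $\fp$ we therefore have $\xi,\eta\in H$ and $\sigma\in\wedge^2H$. So the right side of \eqref{eq:pfaffian} reduces to an element of $\wedge^{2n}H=0$. As $\sigma^n$ vanishes to order exactly one, we conclude that $r\in R_\fp$.
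\end{proof}

\begin{corollary}\label{cor:trace}
If $\sigma$ is logarithmic, then $\tau$ vanishes on $\fa\cap\fg_y$.
\end{corollary}

\begin{proof}
Let $\xi\in\fa\cap\fg_y$. By Lemma \ref{lem:homogeneous}, every vector in $T_yY$ has the form $\eta(y)$ with $\eta\in\fg$. The action of $\xi$ on $T_yY$ is the endomorphism $E\colon\eta(y)\mapsto[\xi,\eta](y)$, which has trace $-\tau(\xi)$. Since $[\xi,\eta]\in\fa$, Lemma \ref{lem:commutator} shows that $[\xi,[\xi,\eta]]$ is Hamiltonian. Thus $E^2$ maps $T_yY$ into $\im\sigma_y$. Moreover $E$ annihilates $\sigma_y$, so it preserves $\im\sigma_y$ and its symplectic form. Hence $E$ is traceless on $\im\sigma_y$ and nilpotent on the quotient.
\end{proof}

\subsection{The Darboux integrable case}

Theorem \ref{thm:darboux-intro} is the case $W=X$ of the following statement.

\begin{theorem}\label{thm:darboux}
Let $(X,\sigma)$ be a projective Poisson manifold and let $k\ge0$. Suppose that $X$ is Fano or that $\Dgn{2k}\neq\emptyset$. Let $\phi\colon W\to X$ be a finite Poisson morphism, where $W$ is a normal Poisson variety that is logarithmic and Darboux integrable. If $Z\subset W$ is a closed Poisson subvariety with $\phi(Z)\not\subset\Dgn{2k}$, then
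\[
\dim\bigl(\phi(Z)\cap\Dgn{2k}\bigr)\ge2k+1 .
\]
\end{theorem}

\begin{proof}
Suppose that $S=\phi(Z)\cap\Dgn{2k}$ is empty or has dimension at most $2k$. Choose $Y\subset Z$ minimal among the closed Poisson subvarieties not contained in $\phi^{-1}(S)$, and put $Y^\circ=Y\setminus\phi^{-1}(S)$. Then $(Y,Y^\circ)$ is a minimal pair. Since $\phi$ is Poisson, the rank $2m$ along $Y^\circ$ exceeds $2k$, so $\dim S\le2m-2$.

Include in the structure a list $\varpi_1,\dots,\varpi_l$ of closed rational one-forms defining $\cF$. For $\xi\in\fg$ we have $d(\varpi_i(\xi))=\mathcal L_\xi\varpi_i=0$, so $\varpi_i(\xi)$ is a constant. The resulting functional $\varpi_i\colon\fg\to\CC$ is continuous, because $\varpi_i$ has a fixed denominator. It vanishes on brackets, because $\varpi_i$ is closed. So each $\varpi_i$ is a character of $\fg$, and their common kernel is $\fa$.

By Corollary \ref{cor:trace}, $\tau$ is the restriction of a linear combination of these characters. Hence $c_1(Y^\circ)=0$ by Proposition \ref{prop:character}. Proposition \ref{prop:hodge} now shows that $X$ is not Fano and that $\Dgn{2k}$ is empty, a contradiction.
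\end{proof}

The hypotheses need only be checked on one sufficiently large subvariety. Recall that a Poisson structure lifts to the normalization \cite{Kaledin}.

\begin{corollary}
Let $\sigma$ be a Poisson structure of generic rank $2n$ on a Fano manifold $X$. Suppose that $X$ has a closed Poisson subvariety of dimension at least $2n-1$ whose normalization is logarithmic and Darboux integrable. Then Bondal's conjecture holds for $(X,\sigma)$.
\end{corollary}

\begin{proof}
For $k\ge n$ we have $\Dgn{2k}=X$. For $k<n$, either $\Dgn{2k}$ contains the subvariety, whose dimension is at least $2k+1$, or Theorem \ref{thm:darboux} applies to its normalization.
\end{proof}

\subsection{Transverse symmetries in corank one}

We now drop the integrability hypothesis and assume instead that $\cF$ has codimension one. The argument rests on the classical relation between symmetries, integrating factors and first integrals; see \cite{CM}.

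\begin{proposition}\label{prop:dichotomy}
Let $\sigma$ be a logarithmic Poisson structure of generic rank $2n$ on a smooth variety $X$ of dimension $2n+1$. Let $(Y,Y^\circ)$ be a minimal pair and let $y\in Y^\circ$. Then $c_1(Y^\circ)=0$ in $H^2(Y^\circ,\RR)$, or $\cF$ is a formal pencil at $y$.
\end{proposition}

\begin{proof}
We take the list of forms $\varpi_i$ to be empty. By Proposition \ref{prop:character} we may assume that $\tau(\xi)\ne0$ for some $\xi\in\fg_y$. On jets of tensors, the semisimple part of $\xi$ preserves every subspace that $\xi$ preserves. It therefore lies in $\fg_y$, and it has the same trace. So we may assume that $\xi$ is semisimple, hence linear and diagonal in suitable formal coordinates. By Corollary \ref{cor:trace}, $\xi\notin\fa$.

Every formal vector field $\eta$ is an $\fm$-adically convergent sum $\sum_{a\in\CC}\eta_a$ with $[\xi,\eta_a]=a\eta_a$. The subspaces $\fg$ and $\fg_y$ are closed and stable under $[\xi,-]$, so they contain the components of their elements.

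Let $\omega$ generate $\cN^\vee$ at $y$. For $\eta\in\fg$ put
\[
f_\eta=\omega(\eta)/\omega(\xi)\in K,
\]
so that $\eta\equiv f_\eta\,\xi$ modulo $\cF_K$. Since $\xi$ and $\eta$ normalize $\cF_K$, the function $f_\eta$ is a first integral of $\cF$, and
\begin{equation}\label{eq:bracket}
f_{[\eta,\eta']}=f_\eta\,\xi(f_{\eta'})-f_{\eta'}\,\xi(f_\eta).
\end{equation}
In particular $\xi(f_{\eta_a})=af_{\eta_a}$. A first integral killed by $\xi$ is constant, so
\[
\lambda(\eta):=f_{\eta_0}
\]
defines a continuous linear functional $\fg\to\CC$. Let $\Lambda$ be the set of nonzero $a\in\CC$ such that $f_{\eta_a}\ne0$ for some $\eta\in\fg$. There are two cases.

Suppose first that $\Lambda$ contains no pair $\{a,-a\}$. We claim that $\lambda$ is a character. By continuity it suffices to evaluate it on brackets $[\eta_a,\eta'_b]$. The value is zero by definition if $a+b\neq0$. If $a+b=0$, it is zero by \eqref{eq:bracket}, because either $a=0$ and both $f_{\eta_a}$ and $f_{\eta'_b}$ are constant, or one of them vanishes.

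Now let $\eta\in\fg_y$. For $a\ne0$, the component $\eta_a=a^{-1}[\xi,\eta_a]$ is killed by $\tau$. So is $\eta_0-\lambda(\eta)\xi$, which lies in $\fa\cap\fg_y$. Hence $\tau(\eta)=\tau(\xi)\lambda(\eta)$. Thus $\tau$ extends to a character of $\fg$, and $c_1(Y^\circ)=0$ by Proposition \ref{prop:character}.

Suppose instead that there are $\eta_\pm\in\fg\setminus\fa$ with eigenvalues $\pm a\ne0$. Put $z=f_{\eta_+}$, so that $\xi(z)=az$. The first integral $zf_{\eta_-}$ is killed by $\xi$, so it is a nonzero constant. After rescaling $\eta_\pm$ we therefore have
\[
\eta_-(z)=1,\qquad\eta_+(z)=z^2 .
\]
Since $z$ is a nonconstant first integral, $\omega=g\,dz$ for some $g\in K$. Both $g=\omega(\eta_-)$ and $gz^2=\omega(\eta_+)$ lie in the factorial ring $R$. Writing $z=P/Q$ with $P,Q\in R$ coprime, we deduce that $g=uQ^2$ for some $u\in R$. Then
\[
\omega=u\,(Q\,dP-P\,dQ).
\]
The zero set of $\omega$ has codimension at least two, so $u$ is a unit. Thus $\cF$ is a formal pencil at $y$.
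\end{proof}

\subsection{Degeneracy loci on odd-dimensional Fano manifolds}

We can now prove the main theorem, in a form that allows some divisors. If $X$ is smooth of dimension $2n+1$ and $\sigma$ has generic rank $2n$, then $\sigma^n$ corresponds to a section of $\Omega^1_X\otimes K_X^{-1}$ that defines $\cF$ and has divisor of zeros $D$. The normal bundle of $\cF$ is therefore
\[
\cN=\cO_X(-K_X-D).
\]

\begin{theorem}\label{thm:odd}
Let $X$ be a Fano manifold of dimension $2n+1\ge 3$, and let $\sigma$ be a logarithmic Poisson structure of generic rank $2n$. Suppose that $-K_X-D$ is ample; this is automatic if $D=0$ or if $X$ has Picard number one. Then $\dim\Dgn{2k}\ge2k+1$ for $0\le k\le n$.
\end{theorem}

\begin{proof}
If $X$ has Picard number one, then $\cN$ is ample, trivial or anti-ample. The last two cases are excluded by $H^0(X,\Omega^1_X)=0$ and the Akizuki--Nakano theorem, since $\Omega^1_X\otimes\cN$ has a nonzero section. This justifies the claim about ampleness.

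The case $k=n$ is trivial. Suppose that $k<n$, and that $S=\Dgn{2k}$ is empty or has dimension at most $2k$.

Let $C$ be any codimension-two component of $\sing(\cF)$. Hamiltonian flows preserve $\cF$, so $C$ is a Poisson subvariety. It is not contained in $S$, because $\dim C=2n-1>2k$. Choose $Y\subset C$ minimal among the closed Poisson subvarieties not contained in $S$, and put $Y^\circ=Y\setminus S$. Then $(Y,Y^\circ)$ is a minimal pair, and the rank $2m$ along $Y^\circ$ satisfies $\dim S\le2m-2$. Since $X$ is Fano, Proposition \ref{prop:hodge} shows that $c_1(Y^\circ)\ne0$. By Proposition \ref{prop:dichotomy}, $\cF$ is a formal pencil at some point of $C$.

This holds for every $C$, and Fano manifolds are simply connected. By Theorem \ref{thm:pencil}, $\cF$ has a rational first integral, so $\sigma$ is Darboux integrable. Theorem \ref{thm:darboux}, with $Z=W=X$, now gives $\dim S\ge2k+1$. This is a contradiction.
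\end{proof}

Theorem \ref{thm:main} is the case $D=0$, the case $n=0$ being trivial. By upper semicontinuity of dimension, Bondal's bounds also hold for every limit of Poisson structures covered by Theorem \ref{thm:darboux-intro} or Theorem \ref{thm:odd}.

\begin{remark}\label{rem:wild}
Lemma \ref{lem:commutator} fails without the logarithmic hypothesis. On $\CC^4$, consider the Poisson structure
\[
\sigma=\partial_z\wedge(t\partial_t+v\partial_v)+t\,\partial_u\wedge\partial_v ,
\]
for which $D=2\{t=0\}$. For every function $g(u)$, the field $\xi_g=g\,\partial_u-g'v\,\partial_v$ is Poisson. The bracket $[\xi_1,\xi_u]=\partial_u$ is not Hamiltonian near the origin, where $\sigma$ vanishes. Here the symmetries induce arbitrary changes of the coordinate $u$ on the zero locus $\{t=v=0\}$, and $\tau$ does not extend to a character. A further idea is needed to treat such divisors.
\end{remark}

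\end{document}
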